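\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,width=6.0in,height=8.5in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\mathrm d}

\allowdisplaybreaks
\title[Gradient estimates without determinant bounds]{Gradient estimates for the linearized Monge--Amp\`ere equation in two dimensions without determinant bounds}
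\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an interior $C^{1,\alpha}$ estimate for the inhomogeneous linearized
Monge--Amp\`ere equation in the plane when the Monge--Amp\`ere measure is
merely doubling, and we show that doubling is necessary for this estimate to
hold on all sections. For the homogeneous equation we prove a Lipschitz
estimate with no assumption on the measure: its constant depends only on the
convexity of the potential at one scale. The proofs rest on a Rouch\'e type
argument for the solution and its conjugate, and on a Harnack inequality for
directional derivatives. A Liouville theorem with superlinear growth follows.
We also give two counterexamples. Without doubling, a solution need not be
differentiable, even if the potential is $C^3$ and strictly convex. In
dimensions three and higher, the Lipschitz estimate fails even if the
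determinant is bounded between two positive constants.
\end{abstract}
\maketitle

\section{Introduction}

We study the interior regularity of the gradient of solutions to the
linearized Monge--Amp\`ere equation. Let $\Omega\subset\R^2$ be a convex
domain. By a \emph{potential} we mean a function $\varphi\in C^\infty(\Omega)$
with $D^2\varphi>0$. Set
\[
L_\varphi u:=\Phi^{ij}D_{ij}u,\qquad
\Phi:=\cof D^2\varphi,\qquad
\dd\mu:=\det D^2\varphi\,\dd x,
\]
with summation over repeated indices. We consider
\begin{equation}\label{eq:inhom}
L_\varphi u=f\det D^2\varphi
\end{equation}
and its homogeneous version
\begin{equation}\label{eq:hom}
L_\varphi u=0.
\end{equation}

These equations are affine invariant, and estimates for them are stated on the
sections
\[
S(x,h):=\{z\in\Omega:\ d(z,x)<h\},\qquad
d(z,x):=\varphi(z)-\varphi(x)-\nabla\varphi(x)\cdot(z-x).
\]
The usual hypothesis is
\begin{equation}\label{eq:pinched}
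0<\lambda\leq\det D^2\varphi\leq\Lambda<+\infty.
\end{equation}
The geometry of sections requires much less. For $b\geq2$, we say that $\mu$
is \emph{$b$-doubling} in a set $U$ if
\begin{equation}\label{eq:doubling}
\mu(S)\leq b\,\mu\bigl((1-\tfrac1b)S\bigr)
\qquad\text{for every section }S\subset U,
\end{equation}
where the dilation is about the center of mass of $S$. This is the doubling
condition of Caffarelli \cite{Ca} and Guti\'errez--Huang \cite{GH}, with its
two constants merged into one. It follows from \eqref{eq:pinched} with
$b=4\Lambda/\lambda$, but it gives no pointwise bound on the density, from
above or from below. Caffarelli and Guti\'errez \cite{CG} proved the Harnack
inequality for \eqref{eq:hom} under an $\mathcal A_\infty$ type condition, and
Maldonado \cite{Ma} extended it to doubling measures. See \cite{CGLWZ} for
recent H\"older estimates and further references.

Gradient estimates have needed stronger hypotheses. In general dimension,
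interior $C^{1,\alpha}$ estimates are known when, in addition to
\eqref{eq:pinched}, the density is continuous (Guti\'errez--Nguyen \cite{GN};
see also Cui \cite{Cui}) or satisfies a VMO condition (Tang--Zhang
\cite{TZ}). In the plane, Savin \cite{Sa} showed under \eqref{eq:pinched} that
globally Lipschitz solutions of \eqref{eq:hom} are affine. Recently Wang and
Zhou \cite{WZ} proved the interior $C^{1,\alpha}$ estimate for \eqref{eq:hom}
in the plane under \eqref{eq:pinched} alone, an affine-invariant form of the
theorem of Morrey \cite{Mor} and Nirenberg \cite{Ni}. Their proof applies
Bauman's Harnack inequality \cite{Ba} to an operator whose ellipticity
constants are given by $\lambda$ and $\Lambda$, so it uses both bounds in
\eqref{eq:pinched}.

It is natural to ask which hypothesis on $\varphi$ is really needed, and
whether the restriction to the plane is essential. We address both questions.

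When $\varphi(0)=0$ and $\nabla\varphi(0)=0$, write $S_\theta:=S(0,\theta)$. We
call $S_1\Subset\Omega$ \emph{normalized} if
$B_1(z)\subset S_1\subset B_2(z)$ for some $z$. By John's lemma, any section
compactly contained in $\Omega$ can be normalized by subtracting an affine
function from $\varphi$, dividing by the height, and making an affine change of
variables. These operations preserve \eqref{eq:hom} and \eqref{eq:doubling}.

\begin{thm}[Interior $C^{1,\alpha}$ estimate]\label{thm:main}
Let $S_1\Subset\Omega$ be a normalized section of a potential $\varphi$, and
let $\mu$ be $b$-doubling in $S_1$. There exist $\alpha\in(0,1)$ and
$q<\infty$, depending only on $b$, such that every solution
$u\in C^2(S_1)\cap L^\infty(S_1)$ of \eqref{eq:inhom} satisfies
\begin{equation}\label{eq:main}
\|\nabla u\|_{C^\alpha(S_\theta)}
\leq C\bigl(\osc_{S_1}u+\|f\|_{L^q(S_1,\mu)}\bigr)
\end{equation}
for every $\theta\in(0,1)$, where $C$ depends only on $b$ and $\theta$.
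\end{thm}

The case of \eqref{eq:pinched} with $f=0$ is \cite[Theorem~1.1]{WZ}. The
hypothesis of Theorem~\ref{thm:main} cannot be weakened.

\begin{thm}[Necessity of doubling]\label{thm:converse}
Let $\varphi$ be a potential on $\R^2$. Suppose that on every section, after
normalization, all bounded solutions of \eqref{eq:inhom} satisfy
\[
\|\nabla u\|_{L^\infty(S_{1/2})}
\leq C_0\bigl(\osc_{S_1}u+\|f\|_{L^\infty(S_1)}\bigr).
\]
Then $\mu$ is $b$-doubling in $\R^2$, with $b$ depending only on $C_0$.
\end{thm}

For the homogeneous equation, the gradient bound in Euclidean balls holds with
no assumption on $\mu$ at all.

\begin{thm}[Lipschitz estimate for arbitrary potentials]\label{thm:Lip}
Let $\varphi$ be a potential in $B_{2r}(x_0)\subset\R^2$, and set
\[
m:=\min_{\partial B_r(x_0)}d(\cdot,x_0),\qquad
M:=\sup_{B_{2r}(x_0)}d(\cdot,x_0).
\]
Every solution of \eqref{eq:hom} in $B_{2r}(x_0)$ satisfies
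\[
|\nabla u(x_0)|\leq C\,\frac Mm\cdot\frac{\osc_{B_{2r}(x_0)}u}{r},
\]
where $C$ is an absolute constant.
\end{thm}

Thus a modulus of strict convexity and a bound for $\varphi$ suffice for an
interior Lipschitz estimate. By the Aleksandrov--Heinz theorem \cite{He}, this
covers bounded potentials that satisfy only the lower bound in
\eqref{eq:pinched}. Some strict convexity is needed, as
$\varphi=x_1^2+\varepsilon^2x_2^2$ and $u=\sin(x_1/\varepsilon)\cosh x_2$ show.
The corresponding question for discrete harmonic functions on Tutte embeddings
is raised in \cite{BCLR}. We treat only the continuous equation.

\vskip 8pt

The starting point of the proofs is the conjugate function $v$ of $u$. The map
$(u,v)$ has positive index at each of its zeros, and index at least two at a
zero which is a critical point of $u$. Comparing it with the maps associated
with linear solutions, as in Rouch\'e's theorem, we find that $\nabla u(x_0)$
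lies in the convex hull of explicit difference quotients of $u$ and $v$ along
any curve surrounding $x_0$. An energy estimate for $v$ then gives
Theorem~\ref{thm:Lip}. Index arguments for linear families of planar mappings
are classical; see \cite{AN,AJ}, and \cite{LT} for a recent use in degenerate
equations.

For Theorem~\ref{thm:main} we prove a Harnack inequality for nonnegative
directional derivatives of solutions. Following \cite{Wa,WZ}, we use the
partial Legendre transform, after which $u_1$ is a quotient of two adjoint
solutions. The transformed operator is no longer uniformly elliptic, so
Bauman's theorem does not apply. Instead we integrate the two adjoint solutions
twice. This gives two solutions of the transformed equation that are convex in
one variable and concave in the other, and one of them serves as a barrier for
the other. Neither \cite{Ba} nor \cite{CG,Ma} is used.

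\vskip 8pt

As an application we extend the Liouville theorems of \cite{Sa,WZ}, which
assume \eqref{eq:pinched} and at most linear growth.

\begin{thm}[Liouville theorem]\label{thm:Liouville}
Let $\varphi$ be a potential on $\R^2$ with $\mu$ $b$-doubling in $\R^2$, and
let $u$ solve \eqref{eq:hom} in $\R^2$. There is $\gamma>0$, depending only on
$b$, such that $u$ is affine in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $u(x)=o(|x|^{1+\gamma})$ as $|x|\to\infty$;
\item $e\cdot\nabla u$ is bounded from below for one vector $e\neq0$.
\end{enumerate}
\end{thm}

Under doubling, $\varphi$ is $C^{1,\beta}$ and has a modulus of convexity of
power type. One might hope that these two properties alone give the continuity
of $\nabla u$. One might also hope for an estimate in all dimensions under
\eqref{eq:pinched}, since Safonov's examples \cite{Saf} concern general
nondivergence operators. Both statements are false.

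\begin{thm}[Counterexamples]\label{thm:examples}\leavevmode
\begin{enumerate}[\upshape(a)]
\item There exist $\varphi\in C^3(\R^2)$ with $D^2\varphi\geq|x|^{20}I$,
potentials $\varphi_j\to\varphi$ in $C^3_{\rm loc}$, and solutions of
$L_{\varphi_j}u_j=0$ in a fixed disc centered at $0$, such that $u_j$ converges
uniformly to a function that is not differentiable at $0$.
\item Let $n\geq3$. There exist smooth convex functions $\varphi_\delta$ on
$\R^n$, $0<\delta\leq1$, which satisfy \eqref{eq:pinched} with fixed
$\lambda,\Lambda$ and converge locally uniformly to a strictly convex function
as $\delta\to0$, and solutions of $L_{\varphi_\delta}u_\delta=0$ in $B_1$ with
$|u_\delta|\leq1$, such that
\[
\lim_{\delta\to0}\|\nabla u_\delta\|_{L^\infty(B_\rho)}=\infty
\qquad\text{for every }\rho\in(0,1).
\]
\end{enumerate}
\end{thm}

In (b), the sections at $0$ of a small fixed height lie between two fixed
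balls, so the estimate also fails on normalized sections.

All our estimates are \textit{a priori}: smoothness is used only qualitatively.
We do not determine the optimal $\alpha$ and $q$. The proof of
Theorem~\ref{thm:converse} uses a nonzero right-hand side, and we leave open
whether the estimate for $f=0$ alone forces doubling.

Section~\ref{sec:prelim} collects the geometric consequences of doubling.
Section~\ref{sec:Lip} contains the Rouch\'e argument and the proof of
Theorem~\ref{thm:Lip}. The Harnack inequality for derivatives is established in
Section~\ref{sec:Harnack}. Theorems~\ref{thm:main} and \ref{thm:converse} are
proved in Section~\ref{sec:main}, Theorem~\ref{thm:Liouville} in
Section~\ref{sec:Liouville}, and Theorem~\ref{thm:examples} in
Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $C$ and $c$ are positive constants depending only on
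$b$, and on $\theta$ when it is present. We write $u_e:=e\cdot\nabla u$.

We use two classical inequalities. For a normalized section, Aleksandrov's
maximum principle \cite[Theorem~1.4.2]{Gu} gives
\begin{equation}\label{eq:Alek}
(1-\varphi(z))^2\leq C\dist(z,\partial S_1)\,\mu(S_1)
\qquad\text{for }z\in S_1.
\end{equation}
If $T\Subset\Omega$ is open and convex, and $w\in C^2(T)\cap C(\overline T)$
solves \eqref{eq:inhom} and vanishes on $\partial T$, then
\begin{equation}\label{eq:ABP}
\|w\|_{L^\infty(T)}\leq C|T|^{1/2}\|f\|_{L^2(T,\mu)}.
\end{equation}
This is the Aleksandrov--Bakelman--Pucci estimate \cite[Theorem~9.1]{GT} after
a unimodular change of variables. Both constants are absolute.

The next two lemmas belong to the theory of \cite{Ca,GH}; see also
\cite[Chapter~3]{Gu}. We include proofs because we assume doubling only
locally.

\begin{lem}\label{lem:chord}
Let $S=S(x,h)\Subset\Omega$ satisfy the inequality in \eqref{eq:doubling}. Then
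\[
ch^2\leq|S|\,\mu(S)\leq Ch^2.
\]
If $z$ lies on a chord $[z_-,z_+]$ of $S$ and $d(z,x)\leq(1-t)h$ with
$t\in(0,1]$, then
\begin{equation}\label{eq:chord}
|z-z_\pm|\geq ct^2|z_+-z_-|.
\end{equation}
If $S=S_1$ is normalized, then $\dist(S_{1-t},\partial S_1)\geq ct^2$.
\end{lem}

\begin{proof}
By affine invariance we may assume that $S=S_1$ is normalized. Since
$\diam S_1\leq4$, we have $\nabla\varphi(S_1)\supset B_{1/4}$, so
$\mu(S_1)\geq c$. The set $(1-\frac1b)S_1$ has distance at least $c$ from
$\partial S_1$. Hence $|\nabla\varphi|\leq C$ on it, and \eqref{eq:doubling}
gives $\mu(S_1)\leq C$. The remaining assertions follow from \eqref{eq:Alek}.
\end{proof}

\begin{lem}\label{lem:geometry}
Let $S_1$ be normalized and $\mu$ be $b$-doubling in $S_1$. There is
$\beta\in(0,1)$, depending only on $b$, and for each $\theta\in(0,1)$ there are
$h_0,r_0>0$, depending only on $b$ and $\theta$, such that for
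$x\in S_\theta$:
\begin{enumerate}[\upshape(a)]
\item $S(x,h_0)\subset S_{(1+\theta)/2}$;
\item $d(z,x)\geq c|z-x|^{1/\beta}$ for $z\in S_1$;
\item $B_{r_0}(x)\subset S_1$ and $d(z,x)\leq C|z-x|^{1+\beta}$ for
$z\in B_{r_0}(x)$.
\end{enumerate}
In particular, $\|\nabla\varphi\|_{C^\beta(S_\theta)}\leq C$.
\end{lem}

\begin{proof}
Put $\theta'=\frac{1+\theta}2$ and $\kappa=\theta'-\theta$. By
Lemma~\ref{lem:chord} and convexity, $|\nabla\varphi|\leq C$ in $S_{\theta'}$.

(a) Let $\bar x\in\partial S_{\theta'}$ and $t=d(\bar x,x)$. We must bound $t$
from below, so assume $t\leq\kappa/2$. On the line $x_s=x+s(\bar x-x)$ we have
\begin{equation}\label{eq:line}
\varphi(x_s)=\varphi(x)+\sigma s+d(x_s,x),
\qquad \sigma:=\theta'-\varphi(x)-t\geq\kappa/2.
\end{equation}
For $0<\varepsilon\leq1$, let
\[
W_\varepsilon:=\theta'-\varphi-\varepsilon^{-1}d(\cdot,x),
\qquad T_\varepsilon:=\{W_\varepsilon>0\}.
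\]
Then $W_\varepsilon\leq1$, and $W_\varepsilon$ is an affine function minus a
positive multiple of $\varphi$. So $T_\varepsilon$ is a section, and
$x\in T_\varepsilon\subset S_{\theta'}$. Let $s_\varepsilon<0$ be the parameter
of the first endpoint of its chord on our line. At that endpoint,
$d(\cdot,x)=\varepsilon(\theta'-\varphi)\leq\varepsilon$. Since
$\varphi\geq0$, \eqref{eq:line} gives
\[
|s_\varepsilon|\leq4/\kappa,\qquad
\varphi(x_{s_\varepsilon})\leq\theta+\varepsilon.
\]
Now let $t/\kappa<\varepsilon\leq\kappa/2$. By convexity $T_\varepsilon$
contains $x_{1/2}$, and
\[
W_{2\varepsilon}(x_{s_\varepsilon})
=\tfrac12\bigl(\theta'-\varphi(x_{s_\varepsilon})\bigr)\geq\kappa/4.
\]
Hence \eqref{eq:chord} in $T_{2\varepsilon}$ yields
$s_{2\varepsilon}\leq s_\varepsilon-c$. So the interval $(t/\kappa,\kappa/2]$
contains a bounded number of powers of two, and $t\geq c$.

(b) For $h\leq h_0$, \eqref{eq:chord} gives
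$S(x,h/2)-x\subset(1-c)(S(x,h)-x)$, with $c$ depending only on $b$. By
iteration, $S(x,h)\subset B_{Ch^\beta}(x)$, which implies (b).

(c) Let $h_1$ be the constant in (a) for $\theta'$. The gradient bound gives
$r_0$ such that $B_{r_0}(x)\subset S(x,\min\{h_0,h_1/2\})$. For
$z\in B_{r_0}(x)\setminus\{x\}$, put $x_s=x+s(z-x)$, $k(s)=d(x_s,x)$, and
\[
\Delta:=k(1)-2k(\tfrac12)=d(x,x_{1/2})+d(z,x_{1/2})\leq h_1/2.
\]
The section $S(x_{1/2},2\Delta)$ lies in $S_1$ and contains $x$ and $z$. By
\eqref{eq:chord}, it also contains $x_{-c}$, where $c$ depends only on $b$.
Since $k\geq0$ and $k'(\frac12)\geq2k(\frac12)$,
\[
2\Delta\geq d(x_{-c},x_{1/2})
=k(-c)-k(\tfrac12)+(\tfrac12+c)k'(\tfrac12)\geq2c\,k(\tfrac12).
\]
Thus $k(\frac12)\leq k(1)/(2+c)$. Iteration gives (c), after decreasing
$\beta$ if necessary.

Finally, $|\nabla\varphi(z)-\nabla\varphi(x)|\leq
r^{-1}\sup_{B_{2r}(x)}d(\cdot,x)$ for $r=|z-x|<r_0/2$. This gives the H\"older
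bound.
\end{proof}

\section{Conjugate functions and proof of Theorem~\ref{thm:Lip}}\label{sec:Lip}

No assumption on $\mu$ is made in this section until
Corollary~\ref{cor:Lip}. Let $u$ solve \eqref{eq:hom} in the convex domain
$\Omega$, and let $J$ be the counterclockwise rotation by $\pi/2$. The rows of
$\Phi$ are divergence free, so $\Div(\Phi\nabla u)=0$ and there is a function
$v$ with $\nabla v=J\Phi\nabla u$. We call $v$ the \emph{conjugate} of $u$.
Since $J\Phi=D^2\varphi\,J$,
\begin{equation}\label{eq:dv}
\dd v=-u_2\,\dd\varphi_1+u_1\,\dd\varphi_2.
\end{equation}
In particular, the conjugate of the linear solution $p\cdot x$ is
$Jp\cdot\nabla\varphi$. Moreover, $\Div(\Phi\nabla v/\det\Phi)=0$, so $v$
satisfies the maximum principle.

For $x\neq x'$, put $X=x-x'$ and $Y=\nabla\varphi(x)-\nabla\varphi(x')$, so
that $X\cdot Y>0$. Define the difference quotient
\begin{equation}\label{eq:Q}
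Q(x,x'):=\frac{(u(x)-u(x'))\,Y-(v(x)-v(x'))\,JX}{X\cdot Y}.
\end{equation}
It is the unique vector $Q$ such that
\begin{equation}\label{eq:Q-char}
u(x)-u(x')=Q\cdot X,\qquad v(x)-v(x')=JQ\cdot Y.
\end{equation}

\begin{lem}\label{lem:Rouche}
Let $D\Subset\Omega$ be a piecewise smooth Jordan domain and $x'\in D$. Then
$\nabla u(x')$ belongs to the convex hull of $\{Q(x,x'):x\in\partial D\}$.
\end{lem}

\begin{proof}
Subtracting $p\cdot x$ from $u$ and $Jp\cdot\nabla\varphi$ from $v$ replaces
$Q$ by $Q-p$. So we may assume that $\nabla u(x')=0$ and that $F:=(u,v)$
vanishes at $x'$. If the assertion fails, there is a unit vector $e$ with
$e\cdot Q(x,x')>0$ on $\partial D$. For $t\in[0,1]$ and $x\in\partial D$, set
\[
Q_t=(1-t)Q+te,\qquad Y_t=(1-t)Y+tX,\qquad
F_t=(Q_t\cdot X,\ JQ_t\cdot Y_t).
\]
Then $Q_t\neq0$ and $X\cdot Y_t>0$. If $Q_t\cdot X=0$, then $JQ_t$ is a nonzero
multiple of $X$, so $JQ_t\cdot Y_t\neq0$. Hence $F_t$ does not vanish on
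$\partial D$. By \eqref{eq:Q-char} we have $F_0=F$, while $F_1$ is a rotation
of $x-x'$. Therefore $\deg(F,D,0)=1$.

In particular $u$ is not identically zero. Let $z\in D$ be a zero of $F$. A
nontrivial solution of a planar elliptic equation with smooth coefficients
vanishes to finite order \cite{HW}. Let $k\geq1$ be the order of $u$ at $z$,
and let $P$ be its leading Taylor polynomial. Then $\Phi^{ij}(z)D_{ij}P=0$ and
\[
F=(P,P^*)+O(|x-z|^{k+1}),\qquad \nabla P^*=J\Phi(z)\nabla P.
\]
After orientation-preserving linear changes of variables in the source and the
target, $(P,P^*)$ is the $k$-th power of the complex variable. So $z$ is an
isolated zero of index $k$. Since $k\geq2$ at $z=x'$, we obtain
$\deg(F,D,0)\geq2$, a contradiction.
\end{proof}

It remains to bound $v$. We do so on a well-chosen circle, a standard device
for degenerate equations in the plane (see, for example, \cite{BS}).

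\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
We may assume that $x_0=0$, $r=1$, $\varphi(0)=0$, $\nabla\varphi(0)=0$,
$M<\infty$ and $\osc_{B_2}u\leq1$. All constants in this proof are absolute. By
convexity $|\nabla\varphi|\leq4M$ in $B_{7/4}$, and the divergence theorem
gives
\[
\int_{B_{7/4}}\Delta\varphi\,\dd x\leq CM.
\]
Let $\chi$ be a cutoff function supported in $B_{7/4}$ and equal to one in
$B_{3/2}$. Test the equation with $\chi^2(u-u(0))$. Since
$\Phi\leq(\Delta\varphi)I$,
\[
\int_{B_{3/2}}\Phi\nabla u\cdot\nabla u\,\dd x
\leq4\int\Phi\nabla\chi\cdot\nabla\chi\,\dd x\leq CM.
\]
We also have
$|\nabla v|^2=|\Phi\nabla u|^2\leq(\Delta\varphi)\,\Phi\nabla u\cdot\nabla u$.
By the Cauchy--Schwarz inequality,
\[
\int_{B_{3/2}}|\nabla v|\,\dd x\leq CM.
\]
Hence $\osc_{\partial B_\rho}v\leq CM$ for some $\rho\in(1,\frac32)$, and
$\osc_{B_1}v\leq CM$ by the maximum principle. On $\partial B_1$ we have
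$x\cdot\nabla\varphi(x)\geq\varphi(x)\geq m$. So \eqref{eq:Q} gives
$|Q(x,0)|\leq CM/m$ there, and Lemma~\ref{lem:Rouche} completes the proof.
\end{proof}

Applying Theorem~\ref{thm:Lip} on the balls of Lemma~\ref{lem:geometry}, we
obtain the following.

\begin{cor}\label{cor:Lip}
Let $S_1$ be normalized and $\mu$ be $b$-doubling in $S_1$. Every solution of
\eqref{eq:hom} in $S_1$ satisfies
$\|\nabla u\|_{L^\infty(S_{1/2})}\leq C\osc_{S_1}u$.
\end{cor}

\section{Partial Legendre transform and Harnack inequality for derivatives}
\label{sec:Harnack}

We begin with a lemma on the operator
\[
L_g:=g\partial_{\xi\xi}+\partial_{\eta\eta},
\]
where $g$ is smooth and positive. No bound on $g$ is assumed. Write
$\zeta=(\xi,\eta)$ and $R_s:=[-s,s]^2$. A smooth solution of $L_g\psi=0$ is
called \emph{convex--concave} if $\psi_{\xi\xi}\geq0$, or equivalently
$\psi_{\eta\eta}\leq0$. Set
\[
E_\psi(\zeta,\zeta')
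:=\bigl(\psi_\xi(\zeta)-\psi_\xi(\zeta')\bigr)(\xi-\xi')
-\bigl(\psi_\eta(\zeta)-\psi_\eta(\zeta')\bigr)(\eta-\eta').
\]
This quantity is symmetric in $\zeta,\zeta'$. It does not change if we add to
$\psi$ a linear combination of the solutions $1,\xi,\eta,\xi\eta$.

\begin{lem}\label{lem:saddle}
Suppose that $L_g$ has a convex--concave solution $\chi$ in $R_4$ with
\[
|\nabla\chi|\leq K,\qquad
E_\chi(\zeta,\zeta')\geq\sigma>0\quad\text{whenever }|\zeta-\zeta'|\geq\tfrac14.
\]
Then every convex--concave solution $\psi$ in $R_4$ satisfies
\[
\max_{R_2\times R_2}|E_\psi|\leq C\,E_\psi(\zeta,\zeta')
\qquad\text{for all }\zeta\in\partial R_2,\ \zeta'\in R_1,
\]
where $C$ depends only on $K/\sigma$.
\end{lem}

\begin{proof}
The hypotheses and the conclusion are preserved if we replace
$\psi(\xi,\eta)$, $\chi(\xi,\eta)$ and $g(\xi,\eta)$ by $-\psi(\eta,\xi)$,
$-\chi(\eta,\xi)$ and $1/g(\eta,\xi)$. So the two variables play symmetric
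roles.

\smallskip
\emph{Step 1: a Harnack inequality in strips.}
Let $I\subset[-4,4]$ be a closed interval with $|I|\geq1$. Let $w\geq0$ be a
solution in $I\times[-4,4]$ which is concave in $\xi$. We claim that
\begin{equation}\label{eq:strip}
\max_Iw(\cdot,\eta)\leq C\max_Iw(\cdot,\eta')
\qquad\text{for }\eta,\eta'\in[-3,3].
\end{equation}
Let $I'$ and $I''$ be the intervals concentric with $I$ of lengths $|I|/2$ and
$|I|/4$, and put $N(\eta):=\min_{I'}w(\cdot,\eta)$. Concavity and nonnegativity
give
\begin{equation}\label{eq:concave}
\max_Iw(\cdot,\eta)\leq4N(\eta).
\end{equation}

Fix $\eta_0\in[-3,3]$. Let $\ell(\xi)$ be the affine function that agrees with
$\chi(\cdot,\eta_0)$ at the endpoints of $I'$. Let $\omega$ be the maximum of
$\ell-\chi(\cdot,\eta_0)$ on $I'$, attained at $\xi_0$. Evaluating at the
midpoint of $I'$, we find
\[
\omega\geq\frac{|I''|}4\int_{I''}\chi_{\xi\xi}(\xi,\eta_0)\,\dd\xi\geq\frac\sigma4.
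\]
For $0<s\leq s_0:=\min\{1,\sigma/(16K)\}$, consider the solution
\[
B(\xi,\eta):=\ell(\xi)-\chi(\xi,\eta)-\frac{3\omega}4
+\frac{\omega}{2s}(\eta-\eta_0)
\qquad\text{in }I'\times[\eta_0-s,\eta_0+s].
\]
In this rectangle, $|\chi(\xi,\eta)-\chi(\xi,\eta_0)|\leq Ks\leq\omega/4$.
Therefore $B\leq0$ on the bottom and on the two vertical sides, and
$B\leq\omega$ on the top. The comparison principle gives
$w\geq N(\eta_0+s)B/\omega$. Since $B(\xi_0,\eta_0)=\omega/4$, we obtain from
\eqref{eq:concave}
\[
N(\eta_0+s)\leq4w(\xi_0,\eta_0)\leq16N(\eta_0).
\]
The same argument applies to $\eta_0-s$. Iterating at most $6/s_0+1$ times
proves \eqref{eq:strip}.

\smallskip
\emph{Step 2: a bound in a vertical strip.}
Let $\zeta,\zeta'$ be as in the statement and
$\varepsilon:=E_\psi(\zeta,\zeta')$. By symmetry we may assume that
$\zeta,\zeta'\in R_2$ and $\xi-\xi'\geq1$. Put $I=[\xi',\xi]$. Subtracting a
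combination of $1,\xi,\eta,\xi\eta$, we arrange that
\[
\psi(\zeta')=0,\qquad\nabla\psi(\zeta')=0,\qquad\psi_\eta(\zeta)=0.
\]
Then $\varepsilon=\psi_\xi(\zeta)(\xi-\xi')$. Concavity in the second variable
gives $\psi(\xi',\cdot)\leq0$ and $\psi(\xi,\cdot)\leq\psi(\zeta)$. Convexity
in the first variable gives
\[
\psi(\zeta)\leq\psi(\xi',\eta)+\varepsilon\leq\varepsilon,
\qquad\psi(\cdot,\eta')\geq0.
\]
In particular $\varepsilon\geq\psi(\xi,\eta')\geq0$, and by convexity again,
$\psi\leq\varepsilon$ in $I\times[-4,4]$. Apply \eqref{eq:strip} to
$w=\varepsilon-\psi$. Since $w(\cdot,\eta')\leq\varepsilon$, we conclude that
\begin{equation}\label{eq:vertical}
|\psi|\leq C\varepsilon\qquad\text{in }I\times[-3,3].
\end{equation}

\smallskip
\emph{Step 3: a bound in a square.}
Since $\psi$ is convex in the first variable and $|I|\geq1$,
\eqref{eq:vertical} implies $\psi\geq-C_1\varepsilon$ in $[-4,4]\times[-3,3]$.
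The nonnegative solution $\psi+C_1\varepsilon$ is concave in the second
variable, and it is at most $C\varepsilon$ on $\{\xi'\}\times[-3,3]$. Step~1,
with the variables interchanged, gives $|\psi|\leq C\varepsilon$ in $R_3$. By
convexity and concavity in the separate variables,
$|\nabla\psi|\leq C\varepsilon$ in $R_2$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:Harnack}
Let $S_1$ be normalized and $\mu$ be $b$-doubling in $S_1$. There exist
$\tau\in(0,\frac12)$ and $H>1$, depending only on $b$, with the following
property. If $u$ solves \eqref{eq:hom} and $u_e\geq0$ in $S_1$ for some
$e\neq0$, then
\[
\sup_{S_\tau}u_e\leq H\inf_{S_\tau}u_e.
\]
\end{prop}

\begin{proof}
After a rotation we may assume $e=(1,0)$. The map
\[
\mathcal P(x):=(\varphi_1(x),x_2)=(\xi,\eta)
\]
is a diffeomorphism of $S_1$ onto its image, because $\varphi_{11}>0$ and $S_1$
is convex. For $|\eta|\leq c$, the point $(0,\eta)$ lies in $S_{1/4}$. Along
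the horizontal chord of $S_{1/2}$ through this point, $\varphi_1$ takes every
value in $(-\frac1{16},\frac1{16})$. Hence $R_{4r}\subset\mathcal P(S_{1/2})$
for some $r>0$ depending only on $b$. By Lemma~\ref{lem:geometry}, we can
choose $\tau$ so that $\mathcal P(S_\tau)\subset R_r$.

From now on we regard functions of $x$ as functions of $\zeta=\mathcal P(x)$ in
$R_{4r}$. The partial Legendre transform $\chi:=x_1\varphi_1-\varphi$
satisfies
\[
\chi_\xi=x_1,\qquad\chi_\eta=-\varphi_2,\qquad
\chi_{\xi\xi}=\frac1{\varphi_{11}},\qquad
\chi_{\eta\eta}=-\frac{\det D^2\varphi}{\varphi_{11}}.
\]
So $\chi$ is a convex--concave solution of $L_g\chi=0$ with
$g:=\det D^2\varphi$, and $|\nabla\chi|\leq C$. With $X,Y$ as in
Section~\ref{sec:Lip}, Lemma~\ref{lem:geometry} gives
\begin{equation}\label{eq:Echi}
C\geq E_\chi(\zeta,\zeta')=X\cdot Y\geq d(x,x')
\geq c|x-x'|^{1/\beta}\geq c|\zeta-\zeta'|^{1/\beta^2}.
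\end{equation}

Let $v$ be the conjugate of $u$. From
$\dd u=u_1\,\dd\chi_\xi+u_2\,\dd\eta$ and \eqref{eq:dv}, which reads
$\dd v=-u_2\,\dd\xi-u_1\,\dd\chi_\eta$, we get
\[
u_\xi=u_1\chi_{\xi\xi},\qquad
u_\eta=u_1\chi_{\xi\eta}+u_2=-v_\xi,\qquad
v_\eta=-u_1\chi_{\eta\eta}.
\]
Here $u_1,u_2$ are still the derivatives with respect to $x$. Thus there is a
function $\psi$ in $R_{4r}$ with $\psi_\xi=u$ and $\psi_\eta=-v$, and
\[
\psi_{\xi\xi}=u_1\chi_{\xi\xi},\qquad\psi_{\eta\eta}=u_1\chi_{\eta\eta}.
\]
Since $u_1\geq0$, $\psi$ is also a convex--concave solution. By \eqref{eq:Q},
the first component of $Q(x,x')$ is
\[
Q_1(x,x')=\frac{E_\psi(\zeta,\zeta')}{E_\chi(\zeta,\zeta')}.
\]

Let $A:=\max_{R_{2r}\times R_{2r}}|E_\psi|$. After a dilation by the factor
$r$, Lemma~\ref{lem:saddle} and \eqref{eq:Echi} give
\[
cA\leq Q_1(x,x')\leq CA
\qquad\text{for }\zeta\in\partial R_{2r},\ \zeta'\in R_r.
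\]
Apply Lemma~\ref{lem:Rouche} with $D$ the interior of
$\mathcal P^{-1}(R_{2r})$. It yields $cA\leq u_1(x')\leq CA$ for every
$x'\in S_\tau$.
\end{proof}

\begin{cor}\label{cor:decay}
Let $S=S(x,h)\Subset\Omega$, let $\mu$ be $b$-doubling in $S$, and let $u$ be a
bounded solution of \eqref{eq:hom} in $S$. If $x+e\in\overline S$ and
$0<t\leq h/2$, then
\begin{equation}\label{eq:decay}
\sup_{S(x,h/2)}|u_e|+\Bigl(\frac ht\Bigr)^\gamma\osc_{S(x,t)}u_e
\leq C\osc_Su,
\end{equation}
where $\gamma\in(0,1)$ and $C$ depend only on $b$.
\end{cor}

\begin{proof}
The statement is affine invariant. If $S$ is normalized, then $|e|\leq4$, and
Corollary~\ref{cor:Lip} bounds the first term. For $t\leq h/2$, subtract a
linear function from $u$ so that $\inf_{S(x,t)}u_e=0$.
Proposition~\ref{prop:Harnack}, applied after normalizing $S(x,t)$, gives
\[
\osc_{S(x,\tau t)}u_e\leq\Bigl(1-\frac1H\Bigr)\osc_{S(x,t)}u_e.
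\]
Iterating this inequality bounds the second term.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:converse}}\label{sec:main}

The right-hand side is handled by the perturbation method of Caffarelli
\cite{Ca89}, in the telescoping form of X.-J.~Wang \cite{W06}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta,h_0$ be as in Lemma~\ref{lem:geometry} and $\gamma$ as in
Corollary~\ref{cor:decay}. Set
\[
q:=\frac{4(1+\beta)}\beta,\qquad
\varepsilon:=\frac2q,\qquad
\alpha:=\frac12\min\{\gamma,\varepsilon\},
\]
so that $1-\frac2q=\frac1{1+\beta}+\varepsilon$. By linearity we may assume
$\osc_{S_1}u+\|f\|_{L^q(S_1,\mu)}\leq1$.

Fix $x\in S_\theta$. For $k\geq0$, put $h_k=2^{-k}h_0$ and
$T_k=S(x,h_k)\Subset S_1$. By Lemma~\ref{lem:geometry}(c),
\[
B_{\rho_k}(x)\subset T_{k+2},\qquad\rho_k:=c\,h_k^{1/(1+\beta)}.
\]
Let $u^k$ solve \eqref{eq:hom} in $T_k$ with $u^k=u$ on $\partial T_k$. By
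\eqref{eq:ABP}, H\"older's inequality and Lemma~\ref{lem:chord},
\begin{equation}\label{eq:approx}
\|u-u^k\|_{L^\infty(T_k)}
\leq C|T_k|^{1/2}\mu(T_k)^{1/2-1/q}
\leq Ch_k^{1-2/q}\leq C\rho_kh_k^\varepsilon.
\end{equation}
The difference $w^k:=u^{k+1}-u^k$ solves \eqref{eq:hom} in $T_{k+1}$ and is
bounded by $C\rho_kh_k^\varepsilon$. Apply \eqref{eq:decay} to $w^k$ with all
vectors $e$ of length $\rho_k$. For $j\geq k$, we obtain
\begin{equation}\label{eq:wk}
|\nabla w^k(x)|\leq Ch_k^\varepsilon,\qquad
\osc_{T_{j+2}}\nabla w^k\leq Ch_k^\varepsilon\,2^{-\gamma(j-k)}.
\end{equation}
In the same way, $|\nabla u^0(x)|\leq C$ and
$\osc_{T_{j+2}}\nabla u^0\leq C2^{-\gamma j}$. Summing over $k<j$ gives
\begin{equation}\label{eq:uj}
\osc_{T_{j+2}}\nabla u^j\leq C2^{-\alpha j}.
\end{equation}

Next, $\nabla u^k(x)\to\nabla u(x)$. Indeed, let $\ell$ be the tangent plane of
$u$ at $x$. Since $u\in C^2$ and $D^2\varphi>0$, we have
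$|u-\ell|\leq C'h_k$ on $\partial T_k$, with $C'$ independent of $k$. The
maximum principle and \eqref{eq:decay} give
$|\nabla u^k(x)-\nabla u(x)|\leq CC'h_k/\rho_k\to0$. Therefore, by
\eqref{eq:wk},
\begin{equation}\label{eq:limit}
|\nabla u(x)|\leq C,\qquad|\nabla u(x)-\nabla u^j(x)|\leq Ch_j^\varepsilon.
\end{equation}

Let $\rho_{j+1}\leq|z-x|<\rho_j$. Combining \eqref{eq:approx}, \eqref{eq:uj}
and \eqref{eq:limit}, and using $2^{-j}\leq C\rho_j$, we find
\[
|u(z)-u(x)-\nabla u(x)\cdot(z-x)|
\leq C\rho_j2^{-\alpha j}\leq C|z-x|^{1+\alpha}.
\]
This holds for all $x\in S_\theta$ and $z\in B_{\rho_0}(x)$. If
$x,x'\in S_\theta$ and $|x-x'|<\rho_0/2$, comparing the two tangent planes on
$B_{|x-x'|}(x)$ gives $|\nabla u(x)-\nabla u(x')|\leq C|x-x'|^\alpha$. Together
with the first bound in \eqref{eq:limit}, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
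All sections of a potential on $\R^2$ are bounded. Given $S=S(x,h)$, normalize
$S(x,2h)$, so that $S=S_{1/2}$. The function $u=\varphi$ solves
\eqref{eq:inhom} with $f=2$. Hence $|\nabla\varphi|\leq3C_0$ in $S_{1/2}$, and
\[
\mu(S_{1/2})\leq9\pi C_0^2,\qquad
\dist(S_{1/4},\partial S_{1/2})\geq\frac1{12C_0}.
\]
Since $\diam S_{1/2}\leq4$, the second inequality implies
$S_{1/4}\subset(1-\frac1b)S_{1/2}$ when $b$ is large in terms of $C_0$. Finally
$\nabla\varphi(S_{1/4})\supset B_{1/16}$, so $\mu(S_{1/4})\geq\pi/256$. This
gives \eqref{eq:doubling} after enlarging $b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Liouville}}\label{sec:Liouville}

\begin{proof}[Proof of Theorem~\ref{thm:Liouville}]
Assume $\varphi(0)=0$ and $\nabla\varphi(0)=0$. The sections $S_h$ are bounded
and exhaust $\R^2$. Let $\gamma$ be the exponent in
Corollary~\ref{cor:decay}. In each case we find $e\neq0$ such that $u_e$ is
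constant.

(i) As in \cite{WZ}, we differentiate along the long direction of a large
section. Choose $z_h\in\overline{S_h}$ of maximal norm, and put
$e_h=z_h/|z_h|$. Then $|z_h|\to\infty$, and $|z_h|\leq h|z_1|$ for $h\geq1$ by
convexity. For fixed $t$, \eqref{eq:decay} with the vector $z_h$ gives
\[
\osc_{S_t}u_{e_h}
\leq C\Bigl(\frac th\Bigr)^\gamma\frac{\osc_{S_h}u}{|z_h|}
=\Bigl(\frac th\Bigr)^\gamma o\bigl(|z_h|^\gamma\bigr)\to0
\qquad\text{as }h\to\infty.
\]
So $u_e$ is constant for any limit point $e$ of $e_h$.

(ii) Subtract a linear function so that $\inf_{\R^2}u_e=0$. By
Proposition~\ref{prop:Harnack},
$\sup_{S_{\tau h}}u_e\leq H\inf_{S_{\tau h}}u_e\to0$ as $h\to\infty$. So
$u_e\equiv0$.

In both cases $D^2u\,e=0$. Thus $D^2u$ has rank at most one and is semidefinite
at each point. Since $\Phi>0$, the equation forces $D^2u=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:examples}

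In this section the constants depend only on the explicit functions involved.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Let
\[
\varphi(x):=(-x_2)_+^4+(x_1-x_2)_+^{10}+(-x_1-x_2)_+^{10}+|x|^{22}.
\]
Then $\varphi\in C^3$, $\varphi$ is even in $x_1$, and
$D^2\varphi\geq|x|^{20}I$. In the plane $L_\varphi$ depends linearly on
$\varphi$, so
\begin{equation}\label{eq:L-example}
\begin{split}
L_\varphi={}&12(-x_2)_+^2\,\partial_1^2
+90(x_1-x_2)_+^8(\partial_1+\partial_2)^2\\
&+90(-x_1-x_2)_+^8(\partial_1-\partial_2)^2+L_{|x|^{22}}.
\end{split}
\end{equation}

We first construct two supersolutions. Fix $\Gamma\in C^\infty(\R)$ with
$\Gamma(y)=0$ for $y\leq1$ and $\Gamma(y)=y-2$ for $y\geq3$. For $t>0$, set
\[
w(t,s):=t^2\Gamma(s/t^2)-Kt^2.
\]
With $y=s/t^2$, we have
$w_{tt}=2(\Gamma-y\Gamma')+4y^2\Gamma''-2K$. Fix $K>0$ so large that
$w_{tt}\leq-1$. For $t\leq1$,
\[
|w-s_+|\leq Ct^2,\qquad|D^2w|\leq Ct^{-2},
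\]
and $D^2w\leq0$ outside the layer $t^2\leq s\leq3t^2$. Define, for $x_1>0$,
\[
w^1(x):=w(x_1,-x_2),\qquad w^2(x):=w(x_1,x_1-x_2).
\]
Outside their layers, $L_\varphi w^i\leq0$. In the layers, $|x|\leq2x_1$ when
$x_1$ is small. In the layer of $w^1$ we have $-x_2\geq x_1^2$ and
$\partial_1^2w^1\leq-1$, so \eqref{eq:L-example} gives
\[
L_\varphi w^1\leq-12x_1^4+Cx_1^6.
\]
In the layer of $w^2$, the first and third terms of \eqref{eq:L-example} vanish
and $(\partial_1+\partial_2)^2w^2\leq-1$, so
\[
L_\varphi w^2\leq-90x_1^{16}+Cx_1^{18}.
\]
Choose $\rho>0$ so small that $w^1,w^2$ are supersolutions in
$D:=B_\rho\cap\{x_1>0\}$, and $|w-s_+|\leq t/8$ for $t\leq\rho$.

Let $\varphi_j$ be mollifications of $\varphi$ by radial kernels. They are
potentials, even in $x_1$. Let $u_j$ solve $L_{\varphi_j}u_j=0$ in $B_\rho$
with
\[
u_j=\sgn(x_1)\min\{|x_1|,(x_2)_+\}\qquad\text{on }\partial B_\rho.
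\]
Then $u_j$ is odd in $x_1$ and $|u_j|\leq\rho$. Since $\varphi$ is strictly
convex, Theorem~\ref{thm:Lip} bounds $\nabla u_j$ locally uniformly in
$B_\rho$. Away from the origin the operators are uniformly elliptic with
uniformly Lipschitz coefficients. So a subsequence converges, uniformly in
$\overline{B_\rho}$ and in $C^2_{\rm loc}(B_\rho\setminus\{0\})$, to a function
$u$. It is odd in $x_1$ and satisfies $L_\varphi u=0$ in $D$.

On $\partial D$ we have $u=\min\{x_1,(x_2)_+\}$, and hence
\[
x_1-w^2-\frac{x_1}8\leq u\leq x_2+w^1+\frac{x_1}8.
\]
By the maximum principle these inequalities hold in $D$. Consequently
\[
\min\{x_1,x_2\}-\frac{x_1}4\leq u\leq(x_2)_++\frac{x_1}4\qquad\text{in }D.
\]
For small $t>0$, this gives $u(t,t)\geq3t/4$ and $u(t,0)\leq t/4$, while
$u(0,t)=u(0,0)=0$. So $u$ is not differentiable at the origin.
\end{proof}

For part (b) we use anisotropically homogeneous potentials, in the spirit of
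X.-J.~Wang's examples \cite{W95}. The sections are so thin in one direction
that a solution can vanish at the origin to lower order, with respect to the
anisotropic dilations, than the corresponding coordinate function.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
It suffices to treat $n=3$. For $n>3$, add the squares of the remaining
variables to $\varphi_\delta$ and keep the same $u_\delta$. Write $x=(x',t)$
with $x'=(r\cos\vartheta,r\sin\vartheta)$. For $\delta\geq0$, set
\[
Z:=r^6+t^2+\delta,\qquad
\varphi_\delta:=Z^{5/9}+\varepsilon\,r^2Z^{2/9},
\]
where $\varepsilon>0$ is a small constant. This function is smooth where $Z>0$.

\smallskip
\emph{Step 1: the determinant.}
Consider the compact set of pairs $(x,\delta)$ with $Z=1$. The function
$Z^{5/9}$ is the composition of $|\cdot|^{10/9}$ with $(r^3,t,\sqrt\delta)$.
So its Hessian in $x$ is positive definite when $r>0$. When $r=0$, it is
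nonnegative and its kernel is the $x'$-plane. On that plane, the Hessian of
$r^2Z^{2/9}$ equals $2I$. By compactness, we can fix $\varepsilon$ such that
$D^2\varphi_\delta>0$ on $\{Z=1\}$. Now
\begin{equation}\label{eq:scaling}
\varphi_{\sigma^6\delta}(\sigma x',\sigma^3t)=\sigma^{10/3}\varphi_\delta(x',t)
\qquad\text{for }\sigma>0,
\end{equation}
and this scaling preserves the Hessian determinant. Hence $D^2\varphi_\delta>0$
and \eqref{eq:pinched} hold wherever $Z>0$, with constants independent of
$\delta$. In particular $\varphi_0$ is strictly convex.

\smallskip
\emph{Step 2: a subsolution.}
Write $\varphi=\varphi_\delta$. Let $\varphi^{rr}$ be the $rr$-entry of the
inverse of the Hessian of $\varphi$ in the variables $(r,t)$, and put
$\Theta:=\varphi^{rr}\varphi_r/r$. In the angular direction, $D^2\varphi$ has
the eigenvalue $\varphi_r/r$. So for $r>0$,
\begin{equation}\label{eq:radial}
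L_\varphi\bigl(V(r)\cos2\vartheta\bigr)
=\frac{\det D^2\varphi}{r\varphi_r}
\bigl(\Theta r^2V''+rV'-4V\bigr)\cos2\vartheta.
\end{equation}
For fixed $t$ and $\delta$, both terms of $\varphi$ are concave functions of
$r^6$. This means that $r\varphi_{rr}\leq5\varphi_r$. Since
$\varphi^{rr}\geq1/\varphi_{rr}$, we get $\Theta\geq\frac15$. Let
$\kappa=\frac{29}{10}$. Then
\[
\tfrac15\kappa(\kappa-1)+\kappa-4=\tfrac1{500}>0,
\]
so $r^\kappa\cos2\vartheta$ is a subsolution in the wedge
$\{|\vartheta|<\pi/4\}$.

For $\delta>0$, let $u_\delta$ solve $L_{\varphi_\delta}u_\delta=0$ in $B_1$
with $u_\delta=r^\kappa\cos2\vartheta$ on $\partial B_1$. Then
$|u_\delta|\leq1$. The operator commutes with rotations and reflections of
$x'$, so uniqueness gives $u_\delta=U_\delta(r,t)\cos2\vartheta$. By comparison
in the wedge, $U_\delta\geq r^\kappa$.

\smallskip
\emph{Step 3: blow-up.}
Suppose that $\nabla u_\delta$ is bounded in some $B_\rho$ along a sequence
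$\delta\to0$. A subsequence converges uniformly in $B_\rho$ to a Lipschitz
function $u=U(r,t)\cos2\vartheta$ with $U\geq r^\kappa$, and
$L_{\varphi_0}u=0$ away from the origin. For small $\sigma$, set
\[
\Omega_\sigma:=\{r^6+t^2<\sigma^6\},\qquad
M(\sigma):=\sup_{\Omega_\sigma}|u|\geq\sigma^\kappa.
\]
The supremum is attained on $\partial\Omega_\sigma$, since this is true for
each $u_\delta$. Because $\kappa<3$, there is a sequence $\sigma_j\to0$ with
$M(2\sigma_j)\leq8M(\sigma_j)$. By \eqref{eq:scaling}, the functions
\[
u^j(x',t):=\frac{u(\sigma_jx',\sigma_j^3t)}{M(\sigma_j)}
\]
solve $L_{\varphi_0}u^j=0$ in $\Omega_2\setminus\{0\}$. They satisfy
\[
|u^j|\leq8,\qquad\max_{\partial\Omega_1}|u^j|=1,\qquad
|\partial_tu^j|\leq C\sigma_j^{3-\kappa}\to0.
\]
A subsequence converges in $C^2_{\rm loc}(\Omega_2\setminus\{0\})$ to a nonzero
solution of the form $V(r)\cos2\vartheta$. By \eqref{eq:radial},
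\[
\Theta(r,t)\,r^2V''(r)+rV'(r)-4V(r)=0
\qquad\text{in }\Omega_2\cap\{r>0\}.
\]

For $\delta=0$, $\Theta$ is a real analytic function of $t/r^3$. It equals
$\frac37$ at $t=0$, where $\varphi_0=(1+\varepsilon)r^{10/3}$. It tends to $1$
as $r\to0$ with $t=1$, because $\varphi_r/r-\varphi_{rr}$ and $\varphi_{rt}$
tend to zero there. So $\Theta(r,\cdot)$ is not constant on any interval. It
follows that $V''=0$ and $rV'=4V$ on $(0,2)$, whence $V\equiv0$. This
contradiction completes the proof.
\end{proof}

\begin{thebibliography}{CGLWZ26}

\bibitem[AN01]{AN}
G.~Alessandrini and V.~Nesi,
Univalent $\sigma$-harmonic mappings,
\emph{Arch. Ration. Mech. Anal.} \textbf{158} (2001), 155--171.

\bibitem[AJ09]{AJ}
K.~Astala and J.~J\"a\"askel\"ainen,
Homeomorphic solutions to reduced Beltrami equations,
\emph{Ann. Acad. Sci. Fenn. Math.} \textbf{34} (2009), 607--613.

\bibitem[BCLR25]{BCLR}
M.~Basok, D.~Chelkak, B.~Laslier, and M.~Russkikh,
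Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation,
arXiv:2511.06587 (2025).

\bibitem[Bau84]{Ba}
P.~Bauman,
Positive solutions of elliptic equations in nondivergence form and their adjoints,
\emph{Ark. Mat.} \textbf{22} (1984), 153--173.

\bibitem[BS21]{BS}
P.~Bella and M.~Sch\"affner,
Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations,
\emph{Comm. Pure Appl. Math.} \textbf{74} (2021), 453--477.

\bibitem[Caf89]{Ca89}
L.~A. Caffarelli,
Interior a priori estimates for solutions of fully non-linear equations,
\emph{Ann. of Math. (2)} \textbf{130} (1989), 189--213.

\bibitem[Caf91]{Ca}
L.~A. Caffarelli,
Some regularity properties of solutions of Monge--Amp\`ere equation,
\emph{Comm. Pure Appl. Math.} \textbf{44} (1991), 965--969.

\bibitem[CG97]{CG}
L.~A. Caffarelli and C.~E. Guti\'errez,
Properties of the solutions of the linearized Monge--Amp\`ere equation,
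\emph{Amer. J. Math.} \textbf{119} (1997), 423--465.

\bibitem[Cui26]{Cui}
G.~Cui,
Gradient potential estimates for linearized Monge--Amp\`ere equations,
arXiv:2606.28910 (2026).

\bibitem[CGLWZ26]{CGLWZ}
G.~Cui, C.~Gu, N.~Q. Le, L.~Wang, and B.~Zhou,
Global H\"older estimates for linearized Monge--Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization,
arXiv:2610.02071 (2026).

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic partial differential equations of second order},
Springer, Berlin, 2001.

\bibitem[Gut16]{Gu}
C.~E. Guti\'errez,
\emph{The Monge--Amp\`ere equation}, 2nd ed.,
Birkh\"auser, Cham, 2016.

\bibitem[GH00]{GH}
C.~E. Guti\'errez and Q.~Huang,
Geometric properties of the sections of solutions to the Monge--Amp\`ere equation,
\emph{Trans. Amer. Math. Soc.} \textbf{352} (2000), 4381--4396.

\bibitem[GN11]{GN}
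C.~E. Guti\'errez and T.~Nguyen,
Interior gradient estimates for solutions to the linearized Monge--Amp\`ere equation,
\emph{Adv. Math.} \textbf{228} (2011), 2034--2070.

\bibitem[HW53]{HW}
P.~Hartman and A.~Wintner,
On the local behavior of solutions of non-parabolic partial differential equations,
\emph{Amer. J. Math.} \textbf{75} (1953), 449--476.

\bibitem[Hei59]{He}
E.~Heinz,
On elliptic Monge--Amp\`ere equations and Weyl's embedding problem,
\emph{J. Analyse Math.} \textbf{7} (1959), 1--52.

\bibitem[LT26]{LT}
X.~Lamy and R.~Tione,
Hyperbolic regularization effects for degenerate elliptic equations,
arXiv:2601.04753 (2026).

\bibitem[Mal11]{Ma}
D.~Maldonado,
Harnack's inequality for solutions to the linearized Monge--Amp\`ere equation under minimal geometric assumptions,
arXiv:1110.5263 (2011).

\bibitem[Mor38]{Mor}
C.~B. Morrey, Jr.,
On the solutions of quasi-linear elliptic partial differential equations,
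\emph{Trans. Amer. Math. Soc.} \textbf{43} (1938), 126--166.

\bibitem[Nir53]{Ni}
L.~Nirenberg,
On nonlinear elliptic partial differential equations and H\"older continuity,
\emph{Comm. Pure Appl. Math.} \textbf{6} (1953), 103--156.

\bibitem[Saf88]{Saf}
M.~V. Safonov,
Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients,
\emph{Math. USSR-Sb.} \textbf{60} (1988), 269--281.

\bibitem[Sav10]{Sa}
O.~Savin,
A Liouville theorem for solutions to the linearized Monge--Amp\`ere equation,
\emph{Discrete Contin. Dyn. Syst.} \textbf{28} (2010), 865--873.

\bibitem[TZ20]{TZ}
L.~Tang and Q.~Zhang,
Interior $C^{1,\alpha}$ regularity for the linearized Monge--Amp\`ere equation with VMO type coefficients,
\emph{Adv. Oper. Theory} \textbf{5} (2020), 204--218.

\bibitem[Wan25]{Wa}
L.~Wang,
Interior H\"older regularity of the linearized Monge--Amp\`ere equation,
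\emph{Calc. Var. Partial Differential Equations} \textbf{64} (2025), Paper No.~17.

\bibitem[WZ26]{WZ}
L.~Wang and B.~Zhou,
Interior $C^{1,\alpha}$ estimates for the linearized Monge--Amp\`ere equation in two dimensions,
arXiv:2608.22180 (2026).

\bibitem[Wan95]{W95}
X.-J. Wang,
Some counterexamples to the regularity of Monge--Amp\`ere equations,
\emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 841--845.

\bibitem[Wan06]{W06}
X.-J. Wang,
Schauder estimates for elliptic and parabolic equations,
\emph{Chinese Ann. Math. Ser. B} \textbf{27} (2006), 637--642.

\end{thebibliography}
\end{document}
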